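\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Bn}{\mathbb{B}^n}
\newcommand{\Sp}{\mathbb{S}^{n-1}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Mass, compactness and degree]{Mass, Compactness and Degree for the Hardy--Schr\"odinger Operator on Hyperbolic and Euclidean Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study all positive solutions of the critical equation $-\Delta_{\Bn}u-\gamma V_2u-\lambda u=V_{2^*(s)}u^{2^*(s)-1}$ on hyperbolic space $\Bn$, where $n\ge3$ and $0<s<2$, without assuming any bound on their energy. On the whole space, for $\lambda\geq 0$ and every $\gamma<\frac{(n-2)^2}{4}$, the known explicit solutions are the only ones. On a bounded domain, in the low dimensional range $\gamma>\max\{0,\frac{n(n-4)}4\}$, they form a compact set unless the mass vanishes. Their Leray--Schauder degree is $-1$ for positive mass and $0$ for negative mass, whatever the topology of the domain. The Euclidean version shows that the Pohozaev obstruction is stable with no energy bound, as Ghoussoub, Mazumdar and Robert expected. This stability also holds for $s=0$ when $n\ge4$. Positivity is essential: on every domain and in every dimension, the Euclidean problem with $s>0$ has nontrivial solutions for arbitrarily small $\lambda>0$.
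\end{abstract}

\maketitle

\section{Introduction}

An inverse square potential scales like the Laplacian. Solutions of a critical equation containing such a potential can therefore concentrate at the pole, and in low dimensions this is governed by a global quantity, the mass. We consider this phenomenon on the Poincar\'e ball $\Bn$, $n\geq3$, with the metric $\big(\frac{2}{1-r^2}\big)^2g_{\rm Eucl}$, $r=|x|$. Sandeep and Tintarev \cite{ST} built from the fundamental solution of $\Delta_{\Bn}$ the weights
\[
V_p=\frac{|\nabla_{\Bn}G|^2}{(n-2)^2\,G^{\frac{p+2}{2}}},\qquad G(r)=\int_r^1\frac{(1-\xi^2)^{n-2}}{\xi^{n-1}}\,d\xi .
\]
Throughout, $\gamma<\frac{(n-2)^2}4$, $0\le s<2$, and
\[
q=2^*(s)=\frac{2(n-s)}{n-2},\qquad \sigma=\sqrt{\frac{(n-2)^2}{4}-\gamma},\qquad \alpha_\pm=\frac12\pm\frac{\sigma}{n-2}.
\]
Near the origin, $V_2$ and $V_q$ behave like $r^{-2}$ and $r^{-s}$.

Chan, Ghoussoub, Mazumdar, Shakerian and Faria \cite{CGMSF} studied the equation
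\begin{equation}\label{hyp}
-\Delta_{\Bn}u-\gamma V_2u-\lambda u=V_q|u|^{q-2}u .
\end{equation}
For $\lambda=0$ they found the radial solutions
\begin{equation}\label{explicit}
U_k=(2q\sigma^2)^{\frac1{q-2}}k^{-\frac12}\Big((kG)^{-\frac{2-s}{n-2}\alpha_-}+(kG)^{-\frac{2-s}{n-2}\alpha_+}\Big)^{-\frac{n-2}{2-s}},\qquad k>0 .
\end{equation}
These minimize the Hardy--Sobolev quotient only among radial functions. Indeed $V_q\to\infty$ as $r\to1$, so moving a bump to infinity shows that the unrestricted infimum is $0$. Nevertheless, there are no other positive solutions.

\begin{theorem}[Classification]\label{T1}
Let $0<s<2$ and $\lambda\ge0$. If $u\in H^1_{\rm loc}(\Bn)$ is a positive weak solution of \eqref{hyp} on $\Bn$, then $\lambda=0$ and $u=U_k$ for some $k>0$.
\end{theorem}

Nothing is assumed at infinity. The Euclidean analogue is false for very negative $\gamma$, where symmetry breaks \cite{CW}.

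Now let $\Omega\Subset\Bn$ be a smooth domain containing $0$, on which $-\Delta_{\Bn}-\gamma V_2-\lambda$ is coercive. The linear equation has a positive solution in $\Omega\setminus\{0\}$ that vanishes on $\partial\Omega$, and it is unique up to a factor. If $\gamma>\frac{n(n-4)}4$, that is $\sigma<1$, it can be normalized so that its spherical means are
\[
G^{\alpha_+}+m^H_{\gamma,\lambda}(\Omega)\,G^{\alpha_-}+o(G^{\alpha_-})\qquad\text{as }r\to0
\]
(see Lemma \ref{mass}). The number $m^H_{\gamma,\lambda}(\Omega)$ is the hyperbolic mass. It was introduced in \cite{CGMSF}, after the Euclidean mass of Ghoussoub and Robert \cite{GR}, and its positivity was shown there to produce a ground state. Ghoussoub, Mazumdar and Robert \cite{GMR} later obtained compactness results for sequences of solutions \emph{whose energy is bounded}. We remove this hypothesis, which makes it possible to count all positive solutions.

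\begin{theorem}[Compactness and degree]\label{T2}
Let $0<s<2$, and let $\Omega,\gamma,\lambda$ be as above. Let $u_i\in H^1_0(\Omega)$ be positive solutions of \eqref{hyp} with parameters $\lambda_i\to\lambda$. If $\gamma>\frac{n(n-4)}4$, then $(u_i)$ is bounded in $H^1_0(\Omega)$. Moreover, $u_i\le CG^{\alpha_-}$ and $(u_i)$ is precompact in $H^1_0(\Omega)$ in each of the following cases:
\begin{enumerate}
\item $\gamma\le\frac{n(n-4)}4$ and $\lambda>0$;
\item $\gamma>\frac{n(n-4)}4$ and $m^H_{\gamma,\lambda}(\Omega)>0$;
\item $\gamma>\max\{\frac{n(n-4)}4,0\}$ and $m^H_{\gamma,\lambda}(\Omega)<0$.
\end{enumerate}
The Leray--Schauder degree of the set of positive solutions is $-1$ in cases (1) and (2), and $0$ in case (3).
\end{theorem}

The degree is defined in Section \ref{sdeg}. Since it jumps, compactness fails somewhere along any path of parameters leading from (3) to (2). So the condition that the mass be nonzero cannot be dropped.

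The Euclidean counterpart, on a smooth bounded domain $\Omega\subset\R^n$ containing $0$, is
\begin{equation}\label{euc}
-\Delta u-\Big(\frac{\gamma}{|x|^2}+h(x)\Big)u=b(x)\frac{|u|^{q-2}u}{|x|^s},\qquad u\in H^1_0(\Omega).
\end{equation}
We fix $0\le\theta<2$ and assume that $\|h\|_\theta:=\||x|^\theta h\|_\infty<\infty$. We also assume that $b\in C(\overline\Omega)$ is positive, with $|b(x)-b(0)|\le C|x|^{2-\theta}$. If the linear operator is coercive and
\begin{equation}\label{low}
\gamma>\frac{(n-2)^2}4-\frac{(2-\theta)^2}4,
\end{equation}
the mass $m_{\gamma,h}(\Omega)$ is defined as above, with $|x|^{2-n}$ in place of $G$.

\begin{theorem}[The Euclidean problem]\label{T3}
Assume \eqref{low} and that $-\Delta-\gamma|x|^{-2}-h$ is coercive. Let $u_i$ be positive solutions of \eqref{euc} with potentials $h_i$, where $\|h_i-h\|_\theta\to0$. Suppose that either $0<s<2$, or
\begin{equation}\label{szero}
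s=0,\quad n\ge4,\quad b\equiv1,\quad \gamma+|x|^2h_i\ge c>0,\quad |x|^3|\nabla h_i|\le C .
\end{equation}
Then $(u_i)$ is bounded in $H^1_0(\Omega)$. If $m_{\gamma,h}(\Omega)\ne0$, a subsequence converges in $H^1_0(\Omega)$ to a positive solution of \eqref{euc}. For $s>0$, the degree of the set of positive solutions is $-1$ if the mass is positive and $0$ if it is negative.
\end{theorem}

\begin{corollary}[Stability of the Pohozaev obstruction]\label{C1}
Let $\Omega$ be star-shaped about $0$, and let $b\equiv1$.
\begin{enumerate}
\item Let $0<s<2$ and assume \eqref{low}. Let $h_0\in C^1(\overline\Omega\setminus\{0\})$ satisfy $|h_0|+|x||\nabla h_0|\le C|x|^{-\theta}$ and $2h_0+x\cdot\nabla h_0\le0$. Then there is $\eps>0$ such that \eqref{euc} has no positive solution when $\|h-h_0\|_\theta<\eps$.
\item Let $0<s<2$, or let $s=0$ and $n\ge4$. If $\gamma>\frac{n(n-4)}4$, there is $\lambda_0>0$ such that \eqref{euc} has no positive solution for $h\equiv\lambda<\lambda_0$.
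\end{enumerate}
\end{corollary}

For $n=3$ and $\gamma=s=0$, stability is the theorem of Druet and Laurain \cite{DL}. In the singular case it was proved in \cite{GMR} for solutions with $\|\nabla u\|_2\le\Lambda$, with $\eps$ depending on $\Lambda$ and with perturbations small in a weighted $C^1$ norm. The removal of $\Lambda$ for $s>0$ was left open at the end of \cite[Section 1]{GMR}, and part (1) settles it. Part (2) says that the critical range found by Jannelli \cite{J} for the ball is critical for every star-shaped domain. Compactness on closed manifolds, without a Hardy potential, is studied in \cite{CM}.

Our last result shows that the obstruction is never stable for solutions of arbitrary sign. For $\Omega\Subset\Bn$, let $\Omega_\eps$ be its image under the hyperbolic dilation $r\mapsto G^{-1}(\eps^{2-n}G(r))$.

\begin{theorem}[Existence regardless of the mass]\label{T4}
Let $n\ge3$, $0<s<2$ and $\gamma<\frac{(n-2)^2}{4}$. Let $\Omega$ be any smooth bounded domain of $\R^n$ or of $\Bn$ that contains $0$. There is $\Lambda>1$ such that the following hold for all small $\eps>0$.
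\begin{enumerate}
\item In $\R^n$, problem \eqref{euc} with $b\equiv1$ and $h\equiv\lambda$ has a nontrivial solution for some $\lambda\in[\eps,\Lambda\eps]$.
\item In $\Bn$, for fixed $\lambda\ge0$, equation \eqref{hyp} has a nontrivial solution in $H^1_0(\Omega_{\eps'})$ for some $\eps'\in[\eps,\Lambda\eps]$.
\end{enumerate}
The energies of these solutions stay bounded as $\eps\to0$. If $\Omega$ is star-shaped about $0$ and $\gamma>\max\{\frac{n(n-4)}4,0\}$, the solutions change sign.
\end{theorem}

No symmetry of $\Omega$ is assumed. We do not know whether (1) holds for every small $\lambda$. The question in \cite{GMR} of finding infinitely many solutions in low dimensions also remains open.

We work on a cylinder, where the Pohozaev identity becomes an evolution law for a Hamiltonian. Instead of decomposing a solution into all of its bubbles, we follow only the innermost one and show that no second bubble can come after it. The use of the Pohozaev invariant in a neck goes back to work on the Yamabe equation, see \cite{KMPS}. Theorem \ref{T4} combines a deformation in the spirit of Struwe's monotonicity trick \cite{S} with a comparison of $\Omega$ with two balls and the Borsuk--Ulam theorem.

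\section{Hardy--Sobolev equations on a cylinder and the mass}

Let $\cC=\R\times\Sp$, with coordinates $(t,\omega)$, and let $Z_T=\{t<T\}$. We give $\Sp$ total measure one, and write $\bar v(t)$ for the mean of $v(t,\cdot)$. The notation $f\asymp g$ means $C^{-1}g\le f\le Cg$. Both of our equations take the form
\begin{equation}\label{cyl}
\cL v:=-v_{tt}-A(t)\Delta_\omega v+\sigma^2v-av=b|v|^{q-2}v .
\end{equation}

For \eqref{euc}, set $x=e^t\omega$ and $u=|x|^{-\frac{n-2}2}v$. Then $A=1$ and $a=|x|^2h$. After multiplying $u$ by a constant, we may assume $b(0)=1$.

For \eqref{hyp}, set $t=-\frac1{n-2}\log G$ and $u=G^{1/2}v$. Then $V_2=|\nabla_{\Bn}t|^2$ and $V_q=V_2G^{1-q/2}$. Let $S=\frac{2r}{1-r^2}$, the hyperbolic sine of the distance to $0$. Since $G$ is harmonic,
\[
\Delta_{\Bn}u=V_2G^{1/2}\Big(v_{tt}-\frac{(n-2)^2}4v\Big)+S^{-2}G^{1/2}\Delta_\omega v .
\]
Hence \eqref{cyl} holds with $b=1$, $a=\lambda W$, $W=1/V_2$ and $A=W/S^2$.

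\begin{lemma}\label{coef}
As $t$ runs over $\R$, $A$ decreases from $1$ to $0$ with $A'<0$. The function $W$ increases from $0$ to a finite limit $W_\infty$ with $W'>0$. The functions $A'/A$ and $W'$ are bounded, and $-A'\ge cA$ for $t\ge0$. As $t\to-\infty$, we have $W\asymp W'\asymp e^{2t}$ and
\[
-A'\asymp e^t\ \ (n=3),\qquad -A'\asymp|t|e^{2t}\ \ (n=4),\qquad -A'\asymp e^{2t}\ \ (n\ge5).
\]
\end{lemma}

\begin{proof}
We have $G=2^{n-2}\int_S^\infty\xi^{1-n}(1+\xi^2)^{-1/2}d\xi$. This gives
\[
\sqrt A=(n-2)\int_1^\infty\frac{\xi^{1-n}\,d\xi}{\sqrt{1+S^2\xi^2}},\qquad \sqrt W=(n-2)\int_1^\infty\frac{\xi^{1-n}\,d\xi}{\sqrt{S^{-2}+\xi^2}}.
\]
Moreover $\frac{d}{dt}\log S=\sqrt{A+W}\asymp1$, and $S\asymp e^t$ as $t\to-\infty$. Now differentiate under the integral signs.
\end{proof}

In both settings $\Omega\setminus\{0\}$ becomes a smooth connected domain $D\subset\cC$ on which $t$ is bounded above. By Hardy's inequality, $H^1_0(\Omega)$ becomes $H^1_0(D)$. After a translation in $t$ we assume that $Z_2\subset D$. This multiplies the mass by a positive constant.

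We consider coefficients with $A$ Lipschitz, $b$ continuous and
\begin{equation}\label{H}
A(-\infty)=1,\quad 0\le-A'\le Me^t,\quad A,b\ge M^{-1},\quad |a|+|b-1|\le Me^{\kappa t}.
\end{equation}
Here $\kappa=2$ for \eqref{hyp} and $\kappa=2-\theta$ for \eqref{euc}. A sequence $(A_i,a_i,b_i)$ is \emph{admissible} if it satisfies \eqref{H} with fixed $M,\kappa$ and converges uniformly. We denote its limit by $(A,a,b)$.

Solutions of \eqref{cyl} that belong to $H^1(Z_0)$ tend to zero as $t\to-\infty$, together with their gradients, by local elliptic estimates.

For $s>0$ the exponent $q$ is subcritical on $\cC$. By Gidas and Spruck \cite{GS1,GS2}, the equation $-\Delta u=u^{q-1}$ then has no positive solution in $\R^n$, and no bounded positive solution in a half-space with zero boundary values. The usual rescaling argument (\cite{GS2}, and \cite{PQS} for the local form) gives two bounds, uniformly along admissible sequences.
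\begin{itemize}
\item[(B1)] Positive solutions in a unit ball are bounded by a universal constant on the ball of half the radius.
\item[(B2)] Positive solutions in $H^1_0(D)$ are uniformly bounded. This remains true if a uniformly bounded nonnegative term with support in a fixed compact set is added to the right side of \eqref{cyl}.
\end{itemize}

Define
\begin{gather*}
H_0[v](t)=\frac12\int_{\Sp}\big(v_t^2-A|\nabla_\omega v|^2-\sigma^2v^2\big)\,d\omega,\\
H[v](t)=H_0[v](t)+\frac1q\int_{\Sp}v^q\,d\omega .
\end{gather*}
A positive solution of \eqref{cyl} satisfies
\begin{equation}\label{ham}
H[v]'=\int_{\Sp}\Big(-\frac{A'}2|\nabla_\omega v|^2-avv_t-(b-1)v^{q-1}v_t\Big)d\omega .
\end{equation}
If $a=\lambda W(t)$ and $b=1$, this reads
\begin{equation}\label{ham2}
\Big(H[v]+\frac\lambda2W\int_{\Sp}v^2\Big)'=\frac12\int_{\Sp}\big(-A'|\nabla_\omega v|^2+\lambda W'v^2\big)\,d\omega .
\end{equation}

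\begin{lemma}\label{mass}
Assume \eqref{H} and $\kappa>2\sigma$.
\begin{enumerate}
\item If $w>0$ solves $\cL w=0$ in some $Z_T$, there are $c_1(w)\ge0$ and $c_2(w)\in\R$ such that, as $t\to-\infty$,
\[
\bar w=c_1e^{-\sigma t}+c_2e^{\sigma t}+o(e^{\sigma t}),\qquad w-\bar w\to0,\qquad H_0[w]\to-2\sigma^2c_1c_2 .
\]
\item If $\cL$ is coercive on $H^1_0(D)$, the positive solutions of $\cL w=0$ in $D$ that vanish on $\partial D$ are the multiples of one function $K$ with $c_1(K)=1$. We call $m=c_2(K)$ the mass.
\item The mass is nondecreasing in $a$ and in $D$. It is negative if $a\le0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By Harnack's inequality, $w\asymp\bar w$ near $-\infty$. Thus $\bar w''=(\sigma^2+O(e^{\kappa t}))\bar w$. Variation of constants gives first $\bar w=O(e^{-\sigma t})$, and then
\[
\bar w=c_1e^{-\sigma t}+c_2e^{\sigma t}+O(e^{(\kappa-\sigma)t}).
\]
This expansion can be differentiated once.

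Let $z(t)=\|w-\bar w\|_{L^2(\Sp)}$. Near $-\infty$ we have $(n-1)A\ge1$, so $z''\ge(\sigma^2+1)z-Ce^{\sigma t}$ where $z>0$. Since $z=O(e^{-\sigma t})$, we may compare $z$ with $C'e^{\sigma t}+\eps e^{-t\sqrt{\sigma^2+1}}$ and let $\eps\to0$. This gives $z=O(e^{\sigma t})$. By elliptic estimates, $w-\bar w$ and its gradient tend to zero. Therefore $H_0[w]=\frac12(\bar w'^2-\sigma^2\bar w^2)+o(1)\to-2\sigma^2c_1c_2$.

(2) One obtains $K$ as a limit of normalized Green's functions whose poles tend to $-\infty$. If $c_1(K)$ were zero, $K$ would lie in $H^1_0(D)$, contrary to coercivity.

For two such solutions, the ratio $K_1/K_2$ varies by at most a fixed factor on each sphere $\{t\}\times\Sp$ with $t\le0$. By the maximum principle the same is true on the part of $D$ to the right of that sphere, and hence on $D$. So $\inf K_1/K_2>0$. If $K_1-(\inf K_1/K_2)K_2$ were nonzero, it would be a positive solution violating this conclusion.

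(3) Let $\widetilde K$ correspond to a larger potential or a larger domain. Then $\widetilde K-K$ is a supersolution of $\cL$ in $D$. It is nonnegative on $\partial D$ and tends to $0$ at $-\infty$, so it is nonnegative. If $a\le0$, then $e^{-\sigma t}-K$ is in the same way a positive supersolution of $\cL+a$. It is therefore at least $ce^{\sigma t}$ on $Z_0$, and $m\le-c<0$.
\end{proof}

\section{The positive solutions of Hardy--Sobolev equations on $\Bn$}

\begin{proof}[Proof of Theorem \ref{T1}]
The function $v=G^{-1/2}u$ solves \eqref{cyl} on $\cC$ and lies in $H^1(Z_0)$. Around a point $(t_0,\omega_0)$, dilate the variable $\omega$ by $A(t_0)^{-1/2}$. By Lemma \ref{coef}, the equation becomes uniformly elliptic on a unit ball, with uniformly Lipschitz coefficients. So (B1) applies, and $v$ is bounded. Apply Schauder estimates to the equation and to its derivatives along rotations. They show that $v_t$ and $A^{j/2}\nabla^j_\omega v$, $j\le3$, are bounded.

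Let $E(t)$ be the quantity differentiated in \eqref{ham2}. It is bounded and nondecreasing, and $E(-\infty)=0$. We claim that $E(+\infty)\le0$.

Since $-A'\ge cA$ for $t\geq 0$, identity \eqref{ham2} gives $\int_{\{t>0\}}A|\nabla_\omega v|^2<\infty$. Also
\[
\int_{\Sp}(A\Delta_\omega v)^2=-\int_{\Sp}A^{1/2}\nabla_\omega v\cdot A^{3/2}\nabla_\omega\Delta_\omega v\le C\Big(\int_{\Sp}A|\nabla_\omega v|^2\Big)^{1/2}.
\]
Hence there are $t_j\to\infty$ such that $(A\Delta_\omega v)(t_j+\cdot,\omega)\to0$ in $L^2_{\rm loc}(\R)$ for almost every $\omega$. For such $\omega$, the functions $v(t_j+\cdot,\omega)$ are precompact in $C^1_{\rm loc}(\R)$. Each limit $z$ is a nonnegative solution on $\R$ of
\[
-z''+(\sigma^2-\lambda W_\infty)z=|z|^{q-2}z .
\]
An orbit with positive energy $\frac12z'^2-\frac12(\sigma^2-\lambda W_\infty)z^2+\frac1q|z|^q$ is periodic and changes sign. So $z$ has nonpositive energy. Discarding the nonpositive term $-\frac A2|\nabla_\omega v|^2$ in $E$ and using Fatou's lemma, we get $\limsup E(t_j)\le0$. This proves the claim.

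Thus $E\equiv0$. By \eqref{ham2}, $\lambda=0$ and $\nabla_\omega v=0$. So $v$ is a positive solution of $-v''+\sigma^2v=v^{q-1}$ with zero energy, that is
\[
v(t)=(q\sigma^2/2)^{\frac1{q-2}}\cosh^{-\frac2{q-2}}\big(\tfrac{q-2}2\sigma(t-t_0)\big).
\]
This is \eqref{explicit}.
\end{proof}

\section{Blow-up analysis without an energy bound}

\begin{lemma}\label{planes}
Let $V$ be a bounded positive solution of $-V_{tt}-\Delta_\omega V+\sigma^2V=V^{q-1}$ on $\cC$. If $V\to0$ as $t\to-\infty$, then $V\to0$ as $t\to+\infty$.
\end{lemma}

\begin{proof}
We move planes in the variable $t$, as in \cite{CW}. Put $w_\tau=V(2\tau-t,\omega)-V(t,\omega)$ on $Z_\tau$. Choose $T$ such that $(q-1)V^{q-2}\le\sigma^2/2$ for $t\le-T$. Then $w_\tau$ cannot attain a negative minimum at a point with $t\le-T$. Also $\liminf_{t\to-\infty}w_\tau\ge0$. Hence $w_\tau\ge0$ for $\tau\le-T$.

Let $\tau^*$ be the supremum of those $\tau$ such that $w_{\tau'}\ge0$ for all $\tau'\le\tau$. Suppose that $\tau^*<\infty$ and $w_{\tau^*}\not\equiv0$. By the strong maximum principle and Hopf's lemma, $w_\tau\ge0$ on $\{-T-1\le t\le\tau\}$ for $\tau$ close to $\tau^*$. Then $w_\tau\geq0$ on $Z_\tau$, a contradiction. So if $\tau^*<\infty$, then $V$ is symmetric about $\tau^*$ and we are done.

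If $\tau^*=\infty$, then $V$ increases to a positive solution $V_\infty(\omega)$ as $t\to\infty$. The constant $H[V]$ then equals $-(\frac12-\frac1q)\int V_\infty^q<0$. But it vanishes at $-\infty$, a contradiction.
\end{proof}

We consider admissible sequences of two types:
\begin{itemize}
\item[(I)] $\kappa>2\sigma$;
\item[(II)] $\sigma\ge1$, $b_i=1$ and $a_i=\lambda_iW(t)$, where $\lambda_i\to\lambda>0$ and $W\asymp W'\asymp e^{2t}$.
\end{itemize}
We say that (I$'$) holds if (I) holds and $|A_i'|\le Me^{\kappa't}$ for some $\kappa'>2\sigma$. The next result is local and allows $s=0$.

\begin{prop}\label{local}
Assume (I) or (II). Let $v_i\in H^1(Z_0)$ be positive solutions of \eqref{cyl} in $Z_0$ with coefficients $(A_i,a_i,b_i)$, uniformly bounded on $Z_{-1}$. Along a subsequence, one of the following holds.
\begin{itemize}
\item[(a)] $v_i\le Ce^{\sigma t}$ on $Z_{-2}$.
\item[(b)] We are in case (I), and there are $t_i\to-\infty$ with $v_i\asymp e^{-\sigma|t-t_i|}$ on $Z_{-2}$. The functions $e^{-\sigma t_i}v_i$ converge in $C^1_{\rm loc}(Z_{-2})$ to a positive solution $w$ of $\cL w=0$ with $c_1(w)>0$ and $c_2(w)\le0$. Under (I$'$), $c_2(w)=0$.
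\end{itemize}
\end{prop}

\begin{proof}
Let $y_i=\bar v_i$. For $t\le-2$, Harnack's inequality and gradient estimates give $v_i\asymp y_i$ and $|\nabla v_i|\le Cy_i$. Hence
\[
y_i''=(\sigma^2-e_i)y_i,\qquad |e_i|\le C(e^{\kappa t}+y_i^{q-2}).
\]
Fix $\delta>0$ and $T\ge2$ such that $|e_i|\le\sigma^2/2$ whenever $t\le-T$ and $y_i\le\delta$. At such points $y_i''>0$.

\smallskip
\noindent{\bf Step 1: Decay on intervals of monotonicity.} Let $J\subset(-\infty,-T]$ be an interval on which $y_i$ is monotone and at most $\delta$. Suppose that the maximum is at a finite endpoint $t^*$. We claim that
\begin{equation}\label{ric}
y_i(t)\asymp y_i(t^*)e^{-\sigma|t-t^*|}\quad\text{on }J,
\end{equation}
with constants independent of $i$ and $J$.

Put $x=|t-t^*|$ and $p=|y_i'|/y_i\in[0,C]$. Then $\frac{d}{dx}(p-\sigma)=(p+\sigma)(p-\sigma)+e_i$. Integrating backwards from the other end of $J$ gives
\[
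|p(x)-\sigma|\le Ce^{-\sigma(|J|-x)}+\int_x^{|J|}e^{-\sigma(\xi-x)}|e_i|\,d\xi ,
\]
where the first term is absent if $|J|=\infty$. The integral is at most $\sigma/2$, so $y_i\le Ce^{-\sigma x/2}$. It follows that $\int_J|e_i|\le C$, and then that $\int_J|p-\sigma|\le C$. This is \eqref{ric}.

\smallskip
\noindent{\bf Step 2: The innermost bubble.} Let
\[
t_i=\sup\{t\le-T:\ y_i<\delta\text{ on }(-\infty,t)\}.
\]
On $(-\infty,t_i]$ the function $y_i$ is convex and tends to $0$ at $-\infty$, so it is increasing. If $(t_i)$ has a bounded subsequence, \eqref{ric} gives (a).

Assume that $t_i\to-\infty$, so that $y_i(t_i)=\delta$. A subsequence of $v_i(t_i+\cdot)$ converges in $C^1_{\rm loc}(\cC)$ to a bounded positive solution $V$ of the equation in Lemma \ref{planes}. By \eqref{ric}, $V$ tends to zero at $-\infty$. By the lemma, it also tends to zero at $+\infty$. Choose $R$ with $\bar V<\delta$ on $[R,\infty)$. By convexity, $\bar V'<0$ there. Let
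\[
\tau_i=\sup\{t\le-T:\ y_i'<0\text{ on }[t_i+R,t)\}.
\]
Then $\tau_i-t_i\to\infty$, and Step 1 gives
\begin{equation}\label{profile}
y_i\asymp e^{-\sigma|t-t_i|}\quad\text{on }(-\infty,\tau_i].
\end{equation}

\smallskip
\noindent{\bf Step 3: There is no second bubble.} We have $H[v_i](-\infty)=0$. In case (I), \eqref{ham}, \eqref{profile} and $A_i'\le0$ give
\begin{equation}\label{lower}
H[v_i](t)\ge-C\int_{-\infty}^te^{\kappa\xi}y_i^2\,d\xi\ge-Ce^{\kappa t}y_i(t)^2\qquad(t_i\le t\le\tau_i).
\end{equation}
In case (II), \eqref{ham2} gives $H[v_i](t)\ge-Ce^{2t}y_i(t)^2$ directly.

Suppose that $\tau_i\to-\infty$ along a subsequence. Then $y_i'(\tau_i)=0$ and $y_i(\tau_i)\to0$. A subsequence of $v_i(\tau_i+\cdot)/y_i(\tau_i)$ converges in $C^1_{\rm loc}$ to a positive solution of $z_{tt}+\Delta_\omega z=\sigma^2z$ on $\cC$, whose mean is $\cosh\sigma t$. A nonconstant spherical mode would grow faster than this at one end, contradicting $z\le C\bar z$. Thus $z=\cosh\sigma t$, and
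\[
H[v_i](\tau_i)/y_i(\tau_i)^2\to-\sigma^2/2 .
\]
This contradicts the lower bounds just obtained. Hence $(\tau_i)$ is bounded. By Harnack's inequality, \eqref{profile} holds for all $t\le-2$, and so does \eqref{lower} for $t_i\le t\le-2$ in case (I).

\smallskip
\noindent{\bf Step 4: The mass.} In case (II), integrate \eqref{ham2} up to $t=-2$. This gives
\[
Ce^{2\sigma t_i}\ge e^{2\sigma t_i}\int_{t_i}^{-2}e^{(2-2\sigma)\xi}\,d\xi ,
\]
which is impossible for large $i$, since $\sigma\ge1$.

In case (I), a subsequence of $e^{-\sigma t_i}v_i$ converges to a solution $w\asymp e^{-\sigma t}$ of $\cL w=0$. Multiply \eqref{lower} by $e^{-2\sigma t_i}$ and let $i\to\infty$. We find $H_0[w](t)\ge-Ce^{(\kappa-2\sigma)t}$. Lemma \ref{mass}(1) then gives $c_2(w)\le0$. Under (I$'$) the term containing $A_i'$ in \eqref{ham} is estimated like the others. So $H_0[w]\to0$ at $-\infty$, and $c_2(w)=0$.
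\end{proof}

\begin{prop}\label{global}
Consider an admissible sequence on $D$ whose limit operator $\cL$ is coercive. Let $v_i\in H^1_0(D)$ be uniformly bounded positive solutions. Under (I), $(v_i)$ is bounded in $H^1_0(D)$. Suppose that one of the following holds:
\[
\text{(II)};\qquad\text{(I) and }m>0;\qquad\text{(I$'$) and }m<0 .
\]
Then $v_i\le Ce^{\sigma t}$, and a subsequence converges in $H^1_0(D)$ to a positive solution of the limit equation.
\end{prop}

\begin{proof}
Apply Proposition \ref{local} to an arbitrary subsequence. Both (a) and (b) give a bound in $H^1$.

In case (b), Harnack's inequality up to the boundary extends the convergence of $e^{-\sigma t_i}v_i$ to compact subsets of $\overline D$. So $w$ is a positive multiple of $K$. Thus $m\le0$, and $m=0$ under (I$'$).

Under the stated hypotheses only (a) is therefore possible. Elliptic estimates and dominated convergence give convergence in $H^1_0(D)$. Coercivity and Sobolev's inequality give $\|v_i\|_{H^1}\ge c$, so the limit is positive.
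\end{proof}

\section{The perturbed Hardy--Schr\"odinger operator on Euclidean space}

When $s=0$, the bound (B2) needs a substitute. We obtain one by moving spheres with an auxiliary function, a method of Chen and Lin \cite{CL} and of Li and Zhang \cite{LZ}. Related estimates on closed manifolds are in \cite{D}.

\begin{lemma}\label{crit}
Let $n\ge4$ and $p=\frac{n+2}{n-2}$. Let $u>0$ solve $-\Delta u=Pu+u^p$ in $B_2\subset\R^n$, where $\Lambda^{-1}\le P\le\Lambda$ and $|\nabla P|\le\Lambda$. Then $u(0)\le C(n,\Lambda)$.
\end{lemma}

\begin{proof}
Suppose not. By \cite{CGS}, the positive solutions of $-\Delta U=U^p$ on $\R^n$ are the translates and dilates of $U=c_n(1+|y|^2)^{-\frac{n-2}2}$. The usual point selection therefore gives $x_i\in B_1$ and $\mu=\mu_i\to0$ such that
\[
v(y)=\mu^{\frac{n-2}2}u_i(x_i+\mu y)\to U\quad\text{in }C^2_{\rm loc}(\R^n).
\]
Write $\tilde P(y)=P_i(x_i+\mu y)$, $r=|y|$ and $R=\delta/\mu$. The number $\delta\in(0,1)$ will be small and fixed. The constants below do not depend on it once $i$ is large.

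For $\rho\in[\frac12,2]$ and $\rho\le r\le R$, set
\[
v_\rho(y)=(\rho/r)^{n-2}v(\rho^2y/r^2)\asymp r^{2-n},\qquad w_\rho=v-v_\rho .
\]
We have $\tilde P(y)-(\rho/r)^4\tilde P(\rho^2y/r^2)\ge(\Lambda^{-1}-C\mu)(1-\rho/r)$. Hence
\[
-\Delta w_\rho\ge k_\rho w_\rho+2c_0\mu^2(1-\rho/r)r^{2-n},\qquad k_\rho=\mu^2\tilde P+\frac{v^p-v_\rho^p}{v-v_\rho}\ge0,
\]
for some $c_0>0$. Where $w_\rho\le0$ we have $k_\rho\le C(\mu^2+r^{-4})$.

Let $\psi$ solve $-\Delta\psi=(1-\rho/r)r^{2-n}$ in $\{\rho<r<R\}$ with zero boundary values. Define
\[
\phi_\rho=c_0\mu^2\psi-M_0R^{2-n}\Big(1-(\rho/r)^{n-2}-\frac{r^2-\rho^2}{4R^2}\Big).
\]
We fix $M_0\ge2c_n$ so large that $w_\rho>\phi_\rho$ on $\{r=R\}$.

The radial Green's function gives $0\le\psi\le Cr^{4-n}\log(2R/r)$. So $\mu^2\psi\le C\delta^2r^{2-n}$, and $\phi_\rho\to0$ in $C^1$ on bounded sets. At $r_1=\mu^{-1/2}$ it gives $\psi(r_1)\ge c\int_{r_1}^{R/2}r^{3-n}dr$. Since $n\ge4$, this implies $\mu^2\psi(r_1)R^{n-2}\to\infty$. As $\psi$ is superharmonic, $\psi\ge\psi(r_1)(1-(\rho/r)^{n-2})$ for $r\le r_1$. Therefore $\phi_\rho\ge0$ for $r\le r_1$.

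Consequently $k_\rho\le C\mu^2$ at points where $w_\rho=\phi_\rho<0$. For small $\delta$, at every interior point where $w_\rho=\phi_\rho$ we thus have
\[
-\Delta(w_\rho-\phi_\rho)\ge M_0R^{2-n}\mu^2\Big(\frac n{2\delta^2}-C\Big)>0 .
\]
So if $w_\rho\ge\phi_\rho$, the inequality is strict for $\rho<r\le R$. The difference is then superharmonic near $\{r=\rho\}$, and by Hopf's lemma its radial derivative on that sphere is positive. The set of $\rho\in[\frac12,2]$ for which $w_\rho\ge\phi_\rho$ is therefore open and closed.

This set contains $\frac12$. Indeed, $U_\rho=c_n(\rho^2+r^2/\rho^2)^{-\frac{n-2}2}$, so $U-U_{1/2}\ge c(1-\frac1{2r})r^{2-n}$. This handles any fixed range $r\le R_0$. If $R_0$ is large and $R_0\le r\le R$, superharmonicity gives $v\ge\frac34c_n(r^{2-n}-R^{2-n})$. In the same range,
\[
v_{1/2}\le\tfrac13c_nr^{2-n},\qquad \phi_{1/2}\le C\delta^2r^{2-n}-\tfrac12M_0R^{2-n}.
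\]
Thus $w_{1/2}\ge\phi_{1/2}$ for small $\delta$.

We conclude that $w_2\ge\phi_2$. In the limit, $U\ge U_2$ for $r>2$, which is false.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}, except for the degree]
Condition \eqref{low} says that $2\sigma<\kappa=2-\theta$. Since $A=1$, (I$'$) holds. By Proposition \ref{global} it suffices to bound $v_i=|x|^{\frac{n-2}2}u_i$ uniformly. For $s>0$ this is (B2).

Assume \eqref{szero}, and put $P_i=\gamma|x|^{-2}+h_i$. For any fixed $d>0$, rescaling Lemma \ref{crit} bounds $v_i$ at the points whose distance to $\partial\Omega$ is at least $d$.

Near the boundary we use the argument of \cite{FLN}. Given $x_0\in\partial\Omega$, take the Kelvin transform in an exterior tangent ball of small radius $\eps$, with coordinates $y$ centered at the center of that ball. The new domain lies in this ball and is uniformly convex near $x_0$. The transformed equation has the same form, with potential $(\eps/|y|)^4P_i(\eps^2y/|y|^2)$. Since $|\nabla\log P_i|\le C$ near $\partial\Omega$, for small $\eps$ this potential increases near $x_0$ in the direction of the inner normal. By moving planes, the transformed solution increases in that direction in a cap whose size is independent of $i$ and $x_0$. So the values of $u_i$ near $\partial\Omega$ are bounded by a constant times its values at a fixed distance $d$ from $\partial\Omega$.
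\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
The function $|x|^2h_0$ vanishes at $0$ and is nonincreasing along rays. So $h_0\le0$, the operator is coercive, and its mass is negative by Lemma \ref{mass}. A positive solution for $h_0$ would satisfy
\[
\int_{\partial\Omega}(x\cdot\nu)u_\nu^2=\int_\Omega(2h_0+x\cdot\nabla h_0)u^2\le0,
\]
contradicting Hopf's lemma. Part (1) now follows from Theorem \ref{T3}.

In part (2), the same identity excludes $\lambda\le0$. Theorem \ref{T3} with $h=0$ and $\theta=0$ excludes a sequence $\lambda_i\downarrow0$. Note that $\gamma>0$ when $n\ge4$, so \eqref{szero} holds if $s=0$.
\end{proof}

\section{Compactness and degree for bounded domains of $\Bn$}\label{sdeg}

From now on $0<s<2$. By Lemma \ref{coef}, cases (1), (2) and (3) of Theorem \ref{T2} fall under (II), (I) and (I$'$) respectively. For (3), note that $2\sigma<1$ if $n=3$ and $\gamma>0$. The bounds and the compactness in Theorem \ref{T2} thus follow from (B2) and Proposition \ref{global}.

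Let $X$ be the space of continuous functions on $\cC$ that vanish outside $D$ and have finite norm $\|v\|_X=\sup e^{-\sigma t/2}|v|$. Let $\cG$ be the inverse of the coercive operator $\cL$ on $H^1_0(D)$. If $0<\rho<\sigma$ and $|f|\le e^{\rho t}$, then $|\cG f|+|\nabla\cG f|\le Ce^{\rho t}$, by elliptic estimates and comparison with $e^{\rho t}$ near $-\infty$. Taking $\rho$ slightly larger than $\sigma/2$ shows that
\[
\mathcal T(v)=\cG(bv_+^{q-1})
\]
is a compact map of $X$. Its nonzero fixed points are the positive solutions in $H^1_0(D)$. The fixed point $0$ is isolated and has index $1$.

When the fixed points form a bounded set, let $d_{\rm tot}$ be the Leray--Schauder degree of $I-\mathcal T$ on a large ball. The \emph{degree of the set of positive solutions} is $d_{\rm tot}-1$. The following result completes the proofs of Theorems \ref{T2} and \ref{T3}.

\begin{prop}
We have $d_{\rm tot}=0$ under (II), and under (I) if $m>0$. We have $d_{\rm tot}=1$ under (I$'$) if $m<0$.
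\end{prop}

\begin{proof}
Fix a nonzero $\chi\in C_c^\infty(\{0<t<1\})$ with $\chi\ge0$, and put $\eta(v)=\int\chi v$. We first record two facts about nonnegative solutions of
\begin{equation}\label{forced}
\cL v=bv^{q-1}+\ell\chi,\qquad v\in H^1_0(D),\quad \ell\ge0 .
\end{equation}

First, test with a high power $\varphi$ of a cutoff function that equals $1$ on the support of $\chi$. Young's inequality gives $\int v\cL\varphi\le\int bv^{q-1}\varphi+C$. So $\ell\le C$, and then $v\le C$ by (B2).

Second, $v\ge\ell\cG\chi$, so $\ell\chi\le Cv$. Hence $v$ solves a linear equation with bounded potential, and Harnack's inequality up to the boundary gives
\begin{equation}\label{outer}
\ell+\sup_{t\ge-2}v\le C\min\{\eta(v),\bar v(-2)\}.
\end{equation}
The first three homotopies below do not alter the equation on $Z_0$, so Proposition \ref{local} applies to them.

\smallskip
\noindent{\bf Case 1:} (II), or (I) with $m>0$. Use the maps $\cG(bv_+^{q-1}+\ell\chi)$, $\ell\geq0$. If their fixed points were unbounded in $X$, alternative (b) would occur. This is excluded under (II). Under (I), \eqref{outer} shows that along a subsequence $e^{-\sigma t_i}\ell_i\to\ell'\ge0$ and $w=\ell'\cG\chi+cK$ with $c\ge0$. Now $c_1(\cG\chi)=0$ and $c_2(\cG\chi)\ge0$. So $c=c_1(w)>0$ and $c_2(w)\ge cm>0$, a contradiction. For large $\ell$ there is no fixed point. Thus $d_{\rm tot}=0$.

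\smallskip
\noindent{\bf Case 2:} (I$'$) with $m<0$. We first show that $D$ may be replaced by $Z_2$. Let $\cG'$ be the inverse of $\cL$ on $H^1_0(Z_2)$, extended by zero. By Lemma \ref{mass}, the mass of $Z_2$ is also negative. Put
\[
k_0=2\Big/\!\int\chi\,\cG'\chi,\qquad F(v)=k_0(\eta(v)-\delta)_+\,\chi ,
\]
where $\delta>0$ is small.

Start with the maps $\cG(bv_+^{q-1}+\mu F(v))$, $0\le\mu\le1$. In alternative (b), \eqref{outer} gives $\eta(v_i)\to0$. Then $F(v_i)=0$ for large $i$, and we get $m=0$ as in Proposition \ref{global}. So the fixed points stay bounded in $X$.

Next, for $\mu,\nu\in[0,1]$, consider
\[
\mathcal T_{\mu,\nu}(v)=\big((1-\nu)\cG+\nu\cG'\big)\Big((1-\mu1_{\{t>0\}})\,bv_+^{q-1}+F(v)\Big).
\]
We follow the path from $(\mu,\nu)=(0,0)$ to $(1,0)$ and then to $(1,1)$. Since $\cG\ge\cG'$, a fixed point satisfies $\eta(v)\ge2(\eta(v)-\delta)_+$. Hence $\eta(v)\le2\delta$.

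Let $\mathcal U=\{v\in X:\sup_{t\ge-1}|v|<1\}$. By \eqref{outer}, all fixed points of $\mathcal T_{0,0}$ lie in $\mathcal U$ when $\delta$ is small. Along the path, the fixed points in $\overline{\mathcal U}$ are bounded independently of $\delta$, by (B1). They satisfy $\sup_{t\ge-1}v\le C\eta(v)$. For $\nu=0$ this is proved like \eqref{outer}. For $\mu=1$ we use Harnack's inequality on $\{-2\le t\le1\}$, and the maximum principle for each of the two summands in $\{t>1\}$. So for small $\delta$ there is no fixed point on $\partial\mathcal U$.

Suppose that the fixed points in $\mathcal U$ were unbounded in $X$. Then (b) would occur, and again $F(v_i)=0$ for large $i$. After multiplication by $e^{-\sigma t_i}$, the two summands of $v_i$ would converge to nonnegative multiples of the functions $K$ of $D$ and of $Z_2$. Both masses are negative, so $c_2(w)<0$. This contradicts $c_2(w)=0$.

By excision and homotopy invariance, $d_{\rm tot}$ is the degree of $I-\mathcal T_{1,1}$ on the intersection of $\mathcal U$ with a large ball. The map $\mathcal T_{1,1}$ takes values in the functions vanishing outside $Z_2$, and its restriction to them does not depend on $D$. By the reduction property of the degree, $D$ and $Z_2$ have the same $d_{\rm tot}$.

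On $Z_2$, deform $a$ linearly to $-Me^{\kappa t}$. Then deform $(A,a,b)$ linearly to $(1,0,1)$. The operator stays coercive, and the mass stays negative by Lemma \ref{mass}(3). By Proposition \ref{global}, $d_{\rm tot}$ does not change. For the final equation, a positive solution would have $H[v]\equiv0$, whereas $H[v](2)=\frac12\int v_t^2>0$ by Hopf's lemma. So $0$ is the only fixed point, and $d_{\rm tot}=1$.
\end{proof}

\section{Existence results on arbitrary domains}

We now prove Theorem \ref{T4}. Choose $L$ with $Z_0\subset D\subset Z_L$, and set
\[
Q_\tau(v)=\int_{\cC}\Big(v_t^2+A(t+\tau)|\nabla_\omega v|^2+\big(\sigma^2-\lambda W(t+\tau)\big)v^2\Big).
\]
In the hyperbolic case this is the quadratic form of the problem on $\Omega_{e^\tau}$, translated back to $D$. In the Euclidean case we take $A=1$ and $\lambda W=e^{2t}$. Then $Q_\tau$ corresponds to a constant potential $h$ proportional to $e^{2\tau}$.

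In both cases $Q_\tau$ is nonincreasing in $\tau$. Its limit $Q_{-\infty}$ is the square of a norm on $H^1(\cC)$. Fix $\tau_0$ such that $Q_{\tau_0}\ge\frac12Q_{-\infty}$ on $H^1_0(Z_L)$. We consider only $\tau\le\tau_0$. Let $(E_\tau)$ denote the Dirichlet problem on $D$ with linear part $Q_\tau$ and right side $|v|^{q-2}v$.

Write $\cS(D)=\{v\in H^1_0(D):\|v\|_q=1\}$, and define the involution
\[
(\iota v)(t,\omega)=-v(t,-\omega).
\]
It acts on $\cS(Z_T)$, but in general not on $\cS(D)$. Put
\begin{gather*}
\mu(\tau)=\inf\{Q_\tau(v):v\in\cS(Z_0),\ \iota v=v\},\\
\mu_*=\inf\{Q_{-\infty}(v):v\in\cS(\cC),\ \iota v=v\}.
\end{gather*}
With $C_j=[j,j+1]\times\Sp$, Sobolev's inequality gives
\begin{equation}\label{lions}
\|v\|_q^q\le C\|v\|_{H^1}^2\sup_{j\in\mathbb Z}\|v\|_{L^q(C_j)}^{q-2}.
\end{equation}

\begin{lemma}\label{odd}
We have $\mu(\tau)<\mu_*$, and $\mu(\tau)$ is attained and strictly decreasing in $\tau$.
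\end{lemma}

\begin{proof}
By \eqref{lions}, translations and the Brezis--Lieb lemma, $\mu_*$ is attained by some $V$. This function tends to zero at both ends and has zero spherical means. So $z=\|V(t,\cdot)\|_{L^2(\Sp)}$ satisfies $z''\ge(n-1)z\ge2z$ weakly for large $|t|$. Thus $|V|+|\nabla V|\le Ce^{-\sqrt2|t|}$.

Cut off $V(t+R,\omega)$ near $t=0$. Near $-\infty$ we have $1-A\ge ce^{2t}$ in the hyperbolic case, and $\lambda W=e^{2t}$ in the Euclidean case. Since $\nabla_\omega V\not\equiv0$, we obtain
\[
\mu(\tau)\le\mu_*+Ce^{-2\sqrt2R}-c_\tau e^{-2R}<\mu_*\qquad\text{for large }R .
\]
If $\iota r_i=r_i$ and $r_i\rightharpoonup0$ in $H^1_0(Z_0)$, a cutoff and local compactness give $Q_\tau(r_i)\ge\mu_*\|r_i\|_q^2+o(1)$. The Brezis--Lieb lemma then shows that $\mu(\tau)$ is attained. For a minimizer $v$ and $\tau'>\tau$, we have $Q_{\tau'}(v)<Q_\tau(v)$.
\end{proof}

We call a map $\phi$ \emph{equivariant} if $\phi(-x)=\iota\phi(x)$.

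\begin{lemma}\label{genus}
There is an integer $N\geq1$, independent of $\tau$, such that no continuous equivariant map sends $\mathbb S^{N-1}$ into $\{v\in\cS(Z_0):Q_\tau(v)<\mu(\tau)\}$.
\end{lemma}

\begin{proof}
For $v$ in this set, put $v_o=\frac12(v+\iota v)$ and $v_e=\frac12(v-\iota v)$. Both have $L^q$ norm at most $1$, and they are orthogonal for $Q_\tau$. Since $q>2$,
\[
1=\frac12\int\big(|v_o+v_e|^q+|v_o-v_e|^q\big)\le\|v_o\|_q^q+C\int\big(|v_o|^{q-2}v_e^2+|v_e|^q\big).
\]
By H\"older's inequality, $1\le\|v_o\|_q^2+C\|v_e\|_q^2$. Therefore
\[
Q_\tau(v_e)<\mu(\tau)\big(1-\|v_o\|_q^2\big)\le C\mu_*\|v_e\|_q^2 .
\]
So $v_e\ne0$, and $v_e/\|v_e\|_q$ lies in $\mathcal K=\{w\in\cS(\cC):\|w\|_{H^1}\le C_*\}$, with $C_*$ independent of $\tau$. An equivariant map thus yields an odd map $\mathbb S^{N-1}\to\mathcal K$. By the Borsuk--Ulam theorem, it suffices to construct an odd continuous map $\mathcal K\to\R^k\setminus\{0\}$ for some $k$, and to take $N=k+1$.

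Fix an orthonormal basis of $L^2(C_0)$ and translate it to each $C_j$. Let $x_1(w),x_2(w),\dots$ be the coefficients of $w$ in the resulting basis of $L^2(\cC)$. By \eqref{lions} and the compactness of $H^1(C_0)\subset L^q(C_0)$, there is $\delta>0$ such that $\sup_j|x_j(w)|\ge2\delta$ on $\mathcal K$.

Put $z_j=\operatorname{sgn}(x_j)(|x_j|-\delta)_+$. At least one and at most $k=\lceil C_*^2/\delta^2\rceil$ of the $z_j$ are nonzero. The map
\[
w\mapsto\Big(\sum_jj^lz_j(w)\Big)_{l=0,\dots,k-1}
\]
is odd. It is continuous because the sums are locally finite. It does not vanish, by Vandermonde's determinant.
\end{proof}

\begin{lemma}\label{deform}
Let $\beta<\alpha\le\tau_0$. Suppose that for $\tau\in[\beta,\alpha]$ the problem $(E_\tau)$ has no solution with $0<\|v\|_q^{q-2}\le\mu_*$. Let $c<c'<\mu_*$. Then there is a homotopy
\[
\Phi_\xi:\{v\in\cS(D):Q_\alpha(v)\le c\}\to\{v\in\cS(D):Q_\alpha(v)\le c'\},\qquad0\le\xi\le1,
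\]
that starts at the inclusion, fixes every $v$ with $Q_\beta(v)\le c$, and satisfies $Q_\beta\circ\Phi_1\le c'$.
\end{lemma}

\begin{proof}
Let $\eps=(c'-c)/(1+\alpha-\beta)$, and let $\nabla$ denote the gradient on the $C^2$ manifold $\cS(D)$. We claim that there is $\delta>0$ such that, for $\tau\in[\beta,\alpha]$,
\[
Q_\tau(v)\le\mu_*\ \text{ and }\ \|\nabla Q_\tau(v)\|\le\delta\quad\Longrightarrow\quad|\partial_\tau Q_\tau(v)|\le\eps .
\]
Indeed, let $\tau_i\to\tau$, $Q_{\tau_i}(v_i)\to\mu\le\mu_*$, $\nabla Q_{\tau_i}(v_i)\to0$ and $v_i\rightharpoonup v$. Then $\mu>0$, and $\mu^{1/(q-2)}v$ solves $(E_\tau)$. Since $\|v\|_q\leq1$, the hypothesis gives $v=0$. As $q$ is subcritical, testing with a cutoff of $v_i$ gives $v_i\to0$ in $H^1(D\cap\{t>-R\})$ for every $R$. The coefficients of $\partial_\tau Q_\tau$ vanish at $-\infty$, so $\partial_\tau Q_{\tau_i}(v_i)\to0$. This proves the claim.

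Choose $M_1$ with $|\partial_\tau Q_\tau|\le M_1\delta^2$ on $\{Q_\tau\le\mu_*\}$. Let $\zeta:\R\to[0,1]$ be Lipschitz, equal to $0$ on $(-\infty,c]$ and to $1$ on $[c+\eps,\infty)$. Solve
\[
\frac{dv}{d\rho}=-M_1\,\zeta\big(Q_\beta(v)\big)\,\nabla Q_{\alpha-\rho}(v),\qquad0\le\rho\le\alpha-\beta ,
\]
and put $g(\rho)=Q_{\alpha-\rho}(v(\rho))$. Whenever $c+\eps\le g\le\mu_*$, we have $Q_\beta(v)\ge g$. So $\zeta=1$, and
\[
g'=|\partial_\tau Q|-M_1\|\nabla Q\|^2\le\eps .
\]
Hence $g\le c+\eps+\eps\rho\le c'$. In particular the flow exists on the whole interval. Since $Q_\alpha(v(\rho))\le g(\rho)$, it gives the required homotopy.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
We show that every interval $[\beta,\beta+2NL+1]\subset(-\infty,\tau_0]$ contains a $\tau$ for which $(E_\tau)$ has a solution with $0<\|v\|_q^{q-2}\le\mu_*$. This gives (1), (2) and the energy bound.

Suppose not, and put $\alpha=\beta+NL+1$. By Lemma \ref{odd} we can choose
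\[
\mu(\alpha)=c_0<c_1<\dots<c_N<\mu(\beta+NL).
\]
Let $B^j$ be the closed unit ball of $\R^j$. For $0\le j\le N$ we construct continuous equivariant maps $\phi_j:B^j\to\cS(Z_0)$ with
\begin{equation}\label{ind}
Q_{\alpha+jL}(\phi_j)\le c_j\ \text{ on }B^j,\qquad Q_{\beta+jL}(\phi_j)\le c_j\ \text{ on }\partial B^j .
\end{equation}
The ball $B^0$ is a point with empty boundary. We send it to a minimizer for $\mu(\alpha)$.

Given $\phi_j$, regard it as a map into $\cS(D)$. Let $\Phi$ be given by Lemma \ref{deform} for the interval $[\beta+jL,\alpha+jL]$ and the levels $c_j<c_{j+1}$. Define $\psi$ on the upper half of $B^{j+1}$ by
\[
\psi\big(x,\xi\sqrt{1-|x|^2}\big)=\Phi_\xi(\phi_j(x)),\qquad x\in B^j,\ 0\le\xi\le1 .
\]
This is well defined and continuous, because $\Phi$ fixes $\phi_j(\partial B^j)$.

The values of $\psi$ lie in $\cS(D)\subset\cS(Z_L)$, and $\iota$ acts on the larger set, preserving each $Q_\tau$. Since $\phi_j$ is equivariant, $\psi$ extends to a continuous equivariant map $B^{j+1}\to\cS(Z_L)$. It satisfies $Q_{\alpha+jL}(\psi)\le c_{j+1}$ everywhere and $Q_{\beta+jL}(\psi)\le c_{j+1}$ on $\partial B^{j+1}$. Set
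\[
\phi_{j+1}(x)(t,\omega)=\psi(x)(t+L,\omega).
\]
Then $\phi_{j+1}$ maps into $\cS(Z_0)$ and $Q_{\tau+L}(\phi_{j+1})=Q_\tau(\psi)$. So \eqref{ind} holds for $j+1$.

For $j=N$ we get $Q_{\beta+NL}(\phi_N)<\mu(\beta+NL)$ on $\mathbb S^{N-1}$. This contradicts Lemma \ref{genus}.

Finally, let $\Omega$ be star-shaped and $\gamma>\max\{\frac{n(n-4)}4,0\}$. As $\tau\to-\infty$, the coefficients of $(E_\tau)$ satisfy (I$'$) and converge to $(1,0,1)$. The limit problem on $D$ has negative mass, and it has no positive solution by the Pohozaev identity. By (B2) and Proposition \ref{global}, $(E_\tau)$ has no positive solution for very negative $\tau$. The solutions found above must then change sign.
\end{proof}

\end{document}
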